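# When convex hulls squash onto surfaces with sharp edges and corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a finite sample of an unknown closed surface $\mathcal M\subseteq\mathbb R^3$. If $\mathcal M$ is smooth, several algorithms turn $P$ into a triangulation of $\mathcal M$. Doing the same for surfaces with sharp edges and corners is Problem 26 of the Open Problems Project. We solve it for all piecewise smooth surfaces with nonzero angles, however small, and in particular for all embedded polyhedral surfaces. From any $\varepsilon$-sample with $\varepsilon$ small enough, our algorithm *Sharp Squash* computes in quadratic time an embedded triangulation with vertex set exactly $P$. This triangulation is ambient isotopic to $\mathcal M$, and homeomorphic to it by a map that moves points by $O(\varepsilon)$. A second version receives nothing but $P$ and runs in polynomial time. The method cuts the sample into pieces whose convex hulls meet only along edges and vertices, and then pushes a skin of each hull vertically onto the samples inside.

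## 1 Introduction

Suppose that a finite set $P$ samples an unknown closed surface $\mathcal M\subseteq\mathbb R^3$. *Surface reconstruction* asks for a triangulated surface that has its vertices in $P$, lies close to $\mathcal M$, and is homeomorphic to it. For smooth surfaces this was achieved by Amenta and Bern [2] and by Amenta, Choi, Dey and Leekha [3]. Their sampling condition is stated in terms of the distance to the medial axis, which vanishes at a sharp edge. The case of surfaces with sharp edges and corners is listed as Problem 26 of the Open Problems Project [13].

Two difficulties remain at every density. Near an edge with a small dihedral angle, the two sheets are closer to each other than the samples are. Near a corner, the surface may fail to be a graph in any direction.

**Contributions.** We consider every surface that is a bi-Lipschitz image of a triangulated closed surface under a map that is $C^1$ on each triangle. We assume only that each point of $\mathcal M$ is within a small enough distance $\varepsilon$ of $P\subseteq\mathcal M$. The sample may contain clusters and coplanar or collinear points. It need not meet the sharp edges, and it carries no normals.

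- Given $\varepsilon$ and a sharpness parameter $\theta$, `SharpSquash` returns in time $O(|P|^2)$ an embedded triangulation with vertex set $P$. It is ambient isotopic to $\mathcal M$, and homeomorphic to $\mathcal M$ by a map that moves points by $O(\varepsilon)$ (Theorem 19). This order is optimal, since a sample of a cube can stay $\Omega(\varepsilon)$ away from a corner.
- One polynomial-time algorithm, whose only input is $P$, returns an isotopic triangulation with vertex set $P$ for every such surface and every sufficiently dense sample (Theorem 20).

The constants are far too large for practical use. We do not treat noisy samples, cusps, or singular points with a curved tangent cone, such as the tip of a round cone.

**Techniques.** Our squashing step resembles a construction of Attali, Clémot, Dornelas and Lieutier [4]. They obtain a triangulation as the *skin* of a *vertically convex* solid, and modify it by moves along vertical lines, which cannot change its topology. Their solid is the $\alpha$-complex and their vertical lines are the normals of a smooth surface. We work with convex hulls of pieces of the sample, with a pencil of rays as verticals. This yields a disc through all points of a piece, with a prescribed boundary.

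To find the pieces, we compute a slowly varying direction that is transverse to $\mathcal M$, though possibly far from normal. We then cut the sample by nearly vertical planes through the edges of a coarse triangulation. Around a corner where no transverse direction is found, we cut out one larger piece along a polygon in convex position.

**Related work.** Curves with corners were reconstructed by Giesen [16], Althaus and Mehlhorn [1], and Funke and Ramos [15]. For surfaces, the closest result is that of Boissonnat and Oudot [8]. They obtain isotopic restricted Delaunay triangulations of Lipschitz surfaces whose normals do not deviate too much at singular points. That complex is defined in terms of $\mathcal M$. Cheng, Dey and Ramos [12] allow arbitrarily small angles, but they mesh a known surface and choose the samples. Chazal, Cohen-Steiner and Lieutier [10, 11] recover the topology of non-smooth shapes from offsets of $P$, whose boundaries do not pass through the samples. The recent sampling bounds of Shewchuk [20] and Khoury [18] concern smooth surfaces. To our knowledge, no earlier algorithm provably triangulates dense samples of every polyhedral surface.

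We borrow several tools. Transverse fields are classical [22]. Consistent local Delaunay triangulations are obtained by perturbation in [5, 7]. Our corner pieces resemble the protecting balls of [12], and their boundaries use Ruppert's concentric subdivision at small angles [19]. Lemma 8 is a version with boundary of the star-shaped polyhedronizations of [17]. Our homeomorphism is built cell by cell, as in [14].

**Outline.** Section 2 collects preliminaries. Section 3 defines scaffolds and squashes them into triangulations. Section 4 computes vertical directions, and Section 5 builds a scaffold from them. Section 6 proves the reconstruction theorems. The proofs omitted along the way are in the appendices.

## 2 Preliminaries

**Subsets and surfaces.** We write $B(x,s)$ for the closed ball, and $\pi_v$ for the orthogonal projection along a unit vector $v$. A set is *$s$-separated* if its points are pairwise at distance at least $s$. A *chord* of a set is the difference of two distinct points of it. A simplicial complex is *embedded* if its simplices are non-degenerate and meet only in common faces. Running times refer to the real RAM with square roots.

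**Definition 1 (Piecewise smooth surface).** Let $K$ be a finite simplicial complex that triangulates a closed surface, not necessarily connected. Let $f:|K|\to\mathbb R^3$ be $C^1$ on each closed triangle, with $\|f(x)-f(y)\|\ge\kappa\|x-y\|$ for some $\kappa>0$ and all $x,y$. Then $f(|K|)$ is a *piecewise smooth surface*. Its *corners* are the images of the vertices of $K$.

> Throughout, $\mathcal M$ is a piecewise smooth surface and $P$ is an *$\varepsilon$-sample* of it. This means that $P\subseteq\mathcal M$ is finite and that each point of $\mathcal M$ is within $\varepsilon$ of $P$. We set $n=|P|$.

A point off $\mathcal M$ is *inside* if an odd number of components of $\mathcal M$ enclose it, and *outside* otherwise.

**Transverse directions.** The following notion replaces the normal.

**Definition 2 (Transversality).** For $0<t\le 1$, a unit vector $v$ is *$t$-transverse* to a set $X$ if $\|\pi_v(w)\|\ge t\|w\|$ for every chord $w$ of $X$.

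Equivalently, $v$ is at distance at least $t$ from every line spanned by a chord. Moving $v$ by $s$ therefore lowers the constant by at most $s$.

**Lemma 3 (Charts).** *Let $x\in\mathcal M$ and let $v$ be $t$-transverse to $\mathcal M\cap B(x,s)$. Each point of the open disc of radius $ts$ about $\pi_v(x)$ has exactly one lift to $\mathcal M\cap B(x,s)$, and lifting is $(1/t)$-Lipschitz.*

*Proof.* Only the existence of lifts needs an argument. Any lift of a point of the disc is in the open ball. Hence the set of points that have a lift is open, by invariance of domain. It is closed in the disc by compactness, and it contains the centre. ∎

In particular, a line in a transverse direction passes from one side of $\mathcal M$ to the other where it meets $\mathcal M$ in the open ball.

**Lemma 4 (Averaging).** *Let $x\in\mathcal M$ and let $w_1,\dots,w_k$ be $t_0$-transverse to $\mathcal M\cap B(x,s)$. Each $w_i$ points to the same side of $\mathcal M$ at all points of $\mathcal M$ closer than $t_0s$ to $x$. Suppose that they all point outside, and let $u$ be a convex combination of them. Then $\|u\|\ge t_0$, and $u/\|u\|$ is $(t_0/2)$-transverse to $\mathcal M\cap B(x,t_0^2s/20)$.*

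**Local structure.** One parameter measures the sharpness of $\mathcal M$.

**Definition 5 (Admissibility).** A number $\theta\in(0,\frac1{100}]$ is *admissible* for $\mathcal M$ if there is $R>0$ such that distinct corners are more than $4R$ apart and the following hold for all $x\in\mathcal M$, all $0<s\le R$, and all corners $z$.

- **(a)** If $x$ is at distance at least $s/\theta$ from all corners, some $v$ is $\theta$-transverse to $\mathcal M\cap B(x,s)$. If moreover $\|x-z\|\le R$, then $v$ can be chosen orthogonal to $x-z$.
- **(b)** Each chord of $\mathcal M\cap B(x,s)$ makes an angle at most $\theta/8$ with some chord of $\mathcal M\cap B(x,2s)$ of length at least $\theta s$.
- **(c)** If $\|o-z\|\le s/10$, then $\mathcal M\cap B(o,s)$ is a closed disc.
- **(d)** There is a cone $C_z$ with apex $z$ over a simple geodesic polygon of the unit sphere, and a homeomorphism $\varphi$ from a neighbourhood of $z$ in $C_z$ to one in $\mathcal M$, with $\varphi(z)=z$. For each $\xi>0$, the map $\varphi-\mathrm{id}$ is $\xi$-Lipschitz near $z$. The side lengths of the polygon and the unsigned angles between consecutive sides are at least $\theta$. Two points on different sides at distance $k<\theta$ are within $k/\theta$ of a common endpoint of these sides.

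**Lemma 6.** *Every sufficiently small $\theta$ is admissible for $\mathcal M$. Moreover, $\mathcal M$ is tame, and so has a collar neighbourhood $\mathcal M\times[-1,1]$.*

For isotopies we use the following known criterion, one component at a time.

**Theorem 7 ([9]; see also [21, Proposition 3.1]).** *Let $U$ be a collar neighbourhood of a tame connected closed surface $\mathcal M'\subseteq\mathbb R^3$. Let $S$ be a polyhedral surface in the interior of $U$ that is homeomorphic to $\mathcal M'$ and nonzero in $H_2(U;\mathbb Z/2)$. Then $S$ is ambient isotopic to $\mathcal M'$ within $U$.*

## 3 Vertically squashing scaffolds

This section gives general conditions under which a decomposition of the sample can be turned into a triangulation of $\mathcal M$.

### 3.1 Squashing one polytope

Let $H$ be a three-dimensional polytope and $u$ a point in the relative interior of a facet $F$. Call *vertical* the rays from $u$ into the closed half-space of $F$ that contains $H$. Then $H$ is vertically convex: each vertical ray meets it in a segment. The far endpoints of these segments form its *upper skin*, a disc with boundary $\partial F$.

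**Lemma 8 (Squashing).** *Let $A\subseteq\mathbb R^3$ be finite and let $\gamma$ be a simple cycle of edges of $H=\operatorname{conv}A$. One can compute in time $O(|A|^2)$ an embedded triangulated disc in $H$ with vertex set $A$ and boundary curve $\gamma$.*

If $H$ is a polygon, then $\gamma=\partial H$ and any triangulation of $A$ will do. Otherwise we use the following procedure.

**Algorithm 1.** `Squash`$(A,\gamma)$

1. Let $E$ be one of the two discs that $\gamma$ bounds in $\partial H$. Triangulate each facet in $E$, using all points of $A$ on it. Let $Q=A\setminus E$, and stop if $Q=\emptyset$.
2. Choose one of the triangles $F$, and a point $u$ in its relative interior that is not collinear with two points of $Q$.
3. Triangulate the upper skin of $H'=\operatorname{conv}(F\cup Q)$ using the vertices of $H'$.
4. For each $q\in Q$ that is not yet a vertex, find the simplex $\tau$ of the skin whose relative interior meets the vertical ray through $q$. Replace the triangles containing $\tau$ by the cones from $q$ over those of their edges that do not contain $\tau$.
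5. Return $E$ with $F$ replaced by the skin.

If $q$ lies below the skin, Step 4 removes one or two tetrahedra from above, as the vertical collapses of [4] do. If $q$ lies above it, the step is the inverse move.

*Proof of Lemma 8.* The disc $E$ is a union of facets of $H$, none of which meets $Q$. So $Q$ lies strictly on one side of the plane of $F$. For each facet $G\subseteq E$ we have $G\cap H'=G\cap F$, because $G$ is a face of $H$. Hence $E\cap H'=F$.

Step 4 maintains the following invariant: the skin lies in $H'$, its boundary is $\partial F$, and projection from $u$ maps it bijectively onto a geodesic triangulation of a closed hemisphere. Indeed, the choice of $u$ makes $\tau$ a triangle or an interior edge, and the move projects to a stellar subdivision of $\tau$.

The final skin is therefore an embedded disc that meets $E$ exactly in $\partial F$ and has $Q$ as its set of interior vertices. There are $O(|A|^2)$ forbidden positions for $u$, and each move takes time $O(|A|)$. ∎

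### 3.2 Correctness

**Definition 9 (Scaffold).** Consider a regular cell decomposition of $\mathcal M$ whose vertices belong to $P$. For a 1-cell $\alpha$, let $e_\alpha$ be the segment joining its endpoints. For a 2-cell $D$, let $H_D=\operatorname{conv}(P\cap D)$. The decomposition is a *scaffold* if it has the following properties.

- **Straight edges:** the segments $e_\alpha$ are distinct, and $P\cap\alpha=P\cap e_\alpha$.
- **Exposed edges:** if $\alpha\subseteq\partial D$, then $e_\alpha$ is an edge of $H_D$.
- **Proper intersections:** for $D\ne D'$, the sets $D\cap D'$ and $H_D\cap H_{D'}$ are both empty, or are both the same vertex, or are a 1-cell $\alpha$ and its segment $e_\alpha$.

The segments along $\partial D$ then form a simple cycle $\gamma_D$ of edges of $H_D$.

**Theorem 10 (Correctness).** *Given a scaffold, let $S$ be the union of the discs $S_D$ that Lemma 8 provides for the pairs $(P\cap D,\gamma_D)$. Then $S$ is an embedded simplicial complex with vertex set $P$, and there is a homeomorphism $h:\mathcal M\to|S|$ with $h(D)\subseteq H_D$ for all $D$.*

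*Proof.* Since $|S_D|\subseteq H_D$, two discs meet in nothing, in a common vertex, or in a segment $e_\alpha$ on the boundary of both. In the last case both subdivide $e_\alpha$ at the points of $P\cap e_\alpha$. So $S$ is embedded, and its vertex set is $P$.

Map each $\alpha$ homeomorphically to $e_\alpha$, fixing its endpoints, and extend to homeomorphisms $D\to|S_D|$. Because intersections are proper, the result is a continuous bijection of compact spaces. ∎

## 4 Vertical directions from samples

### 4.1 Scales

Fix an admissible $\theta$ and set
$$t=\theta/8,\qquad \delta=\theta/4,\qquad \Lambda=11/t,\qquad d=(2\Lambda+1)/t,\qquad \sigma=t^{-5}.$$
We use two more constants. First $\mu>0$ is chosen small enough in terms of $\theta$, for Lemma 13. Then $\eta>0$ is chosen small enough in terms of $\theta$ and $\mu$. In Sections 4 and 5 and in Appendices B and C, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\theta$.

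> We choose the unit of length so that $\varepsilon=\eta^{10}$, and set $\rho=\eta^{-2}$ and $r=\eta^{-4}$. We assume that $R\ge10r$. For each corner $z$, we also assume that $\varphi-\mathrm{id}$ is $\eta^{15}$-Lipschitz on $C_z\cap B(z,3r)$ and that the image of this set under $\varphi$ contains $\mathcal M\cap B(z,2r)$.

These assumptions hold once the original $\varepsilon$ is small enough in terms of $\mathcal M$ and $\theta$.

Let $N$ be a maximal $\varepsilon$-separated subset of $P$. Each point of $\mathcal M$ is within $2\varepsilon$ of $N$. Let $N'$ be a maximal $(\rho/16)$-separated subset of $N$.

### 4.2 Centres and the vertical field

A unit vector *passes* at $p\in N'$ if it is $(\theta/2)$-transverse to $N\cap B(p,3\rho)$. Such a vector is $(\theta/4)$-transverse to $\mathcal M\cap B(p,\rho)$. Indeed, by (b), each chord of this set is within angle $\theta/8+O(\varepsilon/\rho)$ of a chord of $N\cap B(p,3\rho)$.

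Fix a finite $(\theta/4)$-dense set of unit vectors. Call $p\in N'$ *singular* if none of them passes at $p$. Otherwise let $w_p$ be one that passes. By (a), each singular point is within $3\rho/\theta$ of a corner.

The *centres* are the points of a maximal $r$-separated set of singular points. Distinct centres are near distinct corners, and each singular point is within $6\rho/\theta$ of a centre. Let $X_j$ be the set of points farther than $jr/10$ from all centres.

If $r/2\le\|p-c\|\le2r$ for a centre $c$, we choose $w_p$ instead from a finite $(\theta/4)$-dense set of unit vectors orthogonal to $p-c$. One of these passes, because the direction given by (a) is orthogonal to $p-c$ up to an angle $O(\rho/r)$.

For $x\in N\cap X_3$, average the vectors $w_p$ with weights $\max(0,\rho/4-\|x-p\|)$, after choosing their signs so that they point to the same side of $\mathcal M$ at $x$. Singular points have weight zero. Let $v(x)$ be the normalized average, which is defined up to sign.

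**Lemma 11 (Vertical field).** *The field $v$ can be computed from $N$. For $x,x'\in N\cap X_3$:*

1. *$v(x)$ is $t$-transverse to $\mathcal M\cap B(x,10\sigma^2)$;*
2. *$v(x')=\pm v(x)+O(\eta)$ if $\|x-x'\|\le10\sigma^2$;*
3. *$v(x)\cdot(x-c)=O(\rho)$ if $c$ is a centre with $3r/4\le\|x-c\|\le3r/2$.*

*Proof.* The vectors averaged at $x$, or at any $x'$ as in item 2, are $(\theta/4)$-transverse to $\mathcal M\cap B(x,\rho/2)$. Lemma 4 gives item 1. It also shows that the averages have norm at least $\theta/4$ and that the same signs work at $x$ and $x'$.

Only $O(1)$ weights are nonzero, each is 1-Lipschitz in $x$, and their sum is at least $\rho/8$. This gives item 2. In item 3, each vector averaged satisfies $|w_p\cdot(x-c)|=|w_p\cdot(x-p)|\le\rho/4$.

It remains to decide whether two of these vectors, $w$ and $w'$, point to the same side. Let $y=x+w'$ and let $y^*$ be the lift of $\pi_w(y)$ to $\mathcal M$. Transversality of $w'$ gives $\|y-y^*\|\ge\theta/4$. The sides agree exactly when $(y-y^*)\cdot w>0$. The point $q\in N\cap B(x,\sigma)$ that minimizes $\|\pi_w(q-y)\|$ is within $O(\varepsilon)$ of $y^*$. So it suffices to test whether $(y-q)\cdot w>0$. ∎

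We call $\pi_x=\pi_{v(x)}$ the *chart at $x$*. By item 2, nearby charts agree up to an isometry and an error $O(\eta)$.

## 5 Scaffolds from samples

We first surround each centre by a polygon, then complete these polygons to a coarse triangulation, and finally cut $\mathcal M$ by planes through its edges.

### 5.1 Rings and coarse triangles

**Definition 12 (Ring).** A *ring* at a centre $c$ consists of a point $o\in N\cap B(c,\eta r)$ and a cyclic sequence $a_1,\dots,a_m$ of $m\ge3$ points of $N$ such that
$$\big|\|a_i-o\|-r\big|\le\eta,\qquad\|a_i-a_{i+1}\|\le3,\qquad\|a_i-a_j\|\ge\delta\quad(i\ne j).$$

Since $N$ is $\varepsilon$-separated, the number of rings at a centre is bounded in terms of $\theta$. We fix one ring at each centre.

Let $x\in N$ be within $2\sigma^2$ of the sphere $\partial B(o,r)$, and let $\nu$ be the unit vector along $\pi_x(x-o)$. By Lemma 11, $v(x)$ is orthogonal to $x-o$ up to an angle $O(\eta)$. Hence
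$$\|y-o\|=\|x-o\|+\pi_x(y-x)\cdot\nu+O(\eta)\qquad\text{for }y\in B(x,10\sigma^2).\tag{1}$$
In particular, the ring vertices near $x$ project within $O(\eta)$ of a line.

Consider the points of $N\cap X_4$ at distance at least $10/t$ from all ring vertices. Take a maximal 1-separated subset of them, and call its points *seeds*. For four points, let $\Delta_x$ be the in-circle determinant of their projections in the chart at $x$. Its rows are $(\pi_x(y),\|\pi_x(y)\|^2,1)$.

Start with the set $V$ of ring vertices. For each seed $s$ in turn, add to $V$ a *free vertex* $p\in N\cap B(s,\frac14)$ such that
$$|\Delta_s(q_1,q_2,q_3,p)|\ge2\mu\quad\text{for all distinct }q_1,q_2,q_3\text{ already in }V\cap B(s,3\sigma^2).$$
The final set $V$ is $\delta$-separated, and each point of $\mathcal M\cap X_5$ is within $\Lambda$ of it. Free vertices are at distance at least $9/t$ from ring vertices.

For $x\in N\cap X_6$, let $\mathrm{Del}_x$ be the Delaunay subdivision of $\pi_x(V\cap B(x,\sigma^2))$. We identify its cells with subsets of $V$.

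**Lemma 13 (Coarse triangles).** *The free vertices exist. For $x\in N\cap X_6$ and $a\in V\cap B(x,\sigma)$, the 2-cells of $\mathrm{Del}_x$ at $a$ are triangles that surround $\pi_x(a)$. Each has circumradius at most $\Lambda$, sides at least $t\delta$, and a free vertex. For fixed $a$, these triangles do not depend on $x$.*

Let $T^+$ be the complex formed by these triangles for all $a\in V\cap X_7$. In the chart at $x$, its part within $B(x,\sigma)$ is a plane triangulation that is *fat*: all angles are $\Omega(1)$, and disjoint simplices are $\Omega(1)$ apart.

### 5.2 Walls

Each edge $e=ab$ of $T^+$ receives a plane $W_e\supseteq e$, its *wall*. If $e$ is a ring edge, the normal of $W_e$ is the component of $\frac{a+b}2-o$ orthogonal to $e$. Otherwise $W_e$ is parallel to $v(a)$, for one choice of endpoint $a$. We then rotate $W_e$ about $e$ by an angle at most $\varepsilon$, so that it contains no sample off the line $ab$.

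Let $\lambda_e$ be a signed distance to $W_e$. For a ring edge we take it negative at $o$.

Consider a chart with $e\subseteq B(x,\sigma)$. The normal of $W_e$ is orthogonal to $v(x)$ up to $O(\eta)$. For a ring edge, this holds because the normal is within angle $O(\eta)$ of $a-o$. By transversality, for $y,y'\in\mathcal M\cap B(x,\sigma^2)$,
$$\lambda_e(y)-\lambda_e(y')=\pi_x(y-y')\cdot\nu_e+O(\eta)\,\|\pi_x(y-y')\|,\tag{2}$$
where $\nu_e$ is a unit vector in the chart. Taking $y=a$ and $y'=b$ shows that $\nu_e$ may be chosen normal to $\pi_x(e)$.

**Lemma 14 (Curved triangles).** *There are arcs $\alpha_e\subseteq\mathcal M\cap W_e$ and closed discs $D_\tau\subseteq\mathcal M$, indexed by the edges and triangles of $T^+$, with the following properties.*

1. *They form a curved copy of $T^+$ with the same vertices, and they cover $\mathcal M\cap X_8$.*
2. *For a vertex $a$ of $\tau$, the disc $D_\tau$ consists of the points of $\mathcal M\cap B(a,\sigma)$ on the same closed side as $\tau$ of each of its three walls. Also $D_\tau\cap W_e=\alpha_e$ for each edge $e$ of $\tau$, and $P\cap\alpha_e=P\cap e$.*
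3. *In a chart with $\tau\subseteq B(x,\sigma)$, the set $\pi_x(D_\tau)$ lies in the angular sector of $\pi_x(\tau)$ at each vertex, widened by $O(\eta)$. In particular, it is within $O(\eta)$ of $\pi_x(\tau)$, and $D_\tau$ has diameter at most $d$.*

*Proof.* By (2), the projection of $\mathcal M\cap W_e$ is, near $e$, the graph of an $O(\eta)$-Lipschitz function over the line through $\pi_x(e)$. So $\mathcal M\cap W_e$ is there a simple curve through both endpoints of $e$. Let $\alpha_e$ be its subarc between them. The rotation of the wall gives $P\cap\alpha_e=P\cap e$.

Seen from either endpoint, $\pi_x(\alpha_e)$ stays within angle $O(\eta)$ of $\pi_x(e)$. Multiply all the Lipschitz functions by a factor that grows from 0 to 1. By fatness, this deforms the straight drawing into the curved one without crossings and with fixed vertices. Thus the two drawings have corresponding faces. Lifting the curved faces gives the discs $D_\tau$. Any two of them that meet lie in a common chart, and each point of $\mathcal M\cap X_8$ is covered in the chart at its nearest point of $N$. This proves item 1.

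Let $D'$ be the set described in item 2. Applying (2) to the two walls through each vertex shows that $D'$ satisfies item 3. It also shows that $\alpha_e\subseteq D'$, and that the rest of the curve $\mathcal M\cap W_e$ is on the wrong side of one of the other two walls. So $D'$ has nonempty interior and its boundary is the union of the three arcs. Hence $D'=D_\tau$. ∎

### 5.3 Corner cells

Suppose that all ring edges are edges of $T^+$. The arcs of a ring then form a Jordan curve $J$, which is within $O(\eta)$ of $\partial B(o,r)$ by (1). By (c), both $\mathcal M\cap B(o,r-1)$ and $\mathcal M\cap B(o,r+1)$ are discs. Let $D_o$ be the closed disc that $J$ bounds in the latter. Let $T$ be the set of triangles of $T^+$ with no vertex in any of the balls $B(o,r-1)$.

**Lemma 15 (Corner cells).** *The discs $D_o$ and $D_\tau$, for $\tau\in T$, are the 2-cells of a regular cell decomposition of $\mathcal M$. A point of $\mathcal M$ within distance $k\le d+1$ of $\partial B(o,r)$ is within $(k+4)/t$ of a ring vertex. In particular, free vertices are farther than 1 from $\partial B(o,r)$.*

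*Proof.* Work in the chart at a ring vertex $a$. The ring vertices in $B(a,\sigma)$ project within $O(\eta)$ of a line $L$ orthogonal to $\nu$. By fatness, the two ring edges at such a vertex go in opposite directions along $L$. So the ring runs monotonically along $L$ until it leaves $B(a,\sigma)$. No second strand of the ring runs alongside, again by fatness.

Consequently, $J$ cuts the lift of the disc of radius $t\sigma/2$ into two connected parts, one on each side of $J$. By (1), the outer part leaves $B(o,r+1)$, so it is outside $D_o$. The inner part is therefore in $D_o$. It meets the connected set $\mathcal M\cap B(o,r-1)$, which avoids $J$. Hence
$$\mathcal M\cap B(o,r-1)\subseteq D_o\subseteq B(o,r+1).\tag{3}$$

Let $y\in\mathcal M$ be within $k$ of the sphere. In the chart at its nearest point of $N$, lift the segment of direction $\nu$ and half-length $k+2$ centred at the projection of $y$. By (1) and (3), the lift crosses $J$, and it does so within $(k+2)/t$ of $y$. Each point of $J$ is within $2/t$ of a ring vertex. This proves the second claim, and $k=1$ gives the third.

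Each curved triangle either lies in $D_o$ or has its interior disjoint from $D_o$. It has a free vertex, so by (3) it lies in $D_o$ exactly when it has a vertex in $B(o,r-1)$. Finally, the discs $D_o$ are pairwise disjoint and cover $\mathcal M\setminus X_8$. ∎

The samples in each cell can be computed without knowing $\mathcal M$. Lemma 14 gives $P\cap D_\tau$. The set $P\cap D_o$ consists of the samples in $B(o,r+1)$ that lie on a ring edge or in no $D_\tau$ with $\tau\in T$. We write $H_\tau$ and $H_o$ for the convex hulls of these sets.

**Definition 16 (Convex ring).** A ring is *convex* if each of its edges $e$ is an edge of $T^+$ such that $\lambda_e\le0$ on $H_o$ and $H_o\cap W_e=e$.

**Lemma 17.** *If all rings are convex, the decomposition of Lemma 15 is a scaffold.*

*Proof.* Edges are straight and exposed by Lemma 14 and Definition 16. We check that intersections are proper.

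Consider two triangles $\tau,\tau'\in T$ whose hulls meet. They lie in a common chart. By fatness and item 3 of Lemma 14, they share a vertex. If they share an edge $e$, then $W_e$ separates the two hulls and meets each in $e$. If they share only a vertex $a$, their widened sectors at $a$ are convex and meet only at the apex. The only point of $H_\tau$ that projects to this apex is $a$.

Now suppose that $H_\tau$ meets $H_o$. By (3), $D_\tau$ is within $d+1$ of $\partial B(o,r)$. By Lemma 15, it lies within $(d+5)/t+d<t\sigma/2$ of a ring vertex. We use the chart at that vertex and the line $L$ from the previous proof.

The triangle $\tau$ has at most two ring vertices. If it has two, they are consecutive, since otherwise the edge joining them would pass within $O(\eta)$ of another ring vertex. Choose a ring edge $e$ in this chart that contains all ring vertices of $\tau$. By (1) and Lemma 15, the free vertices of $\tau$ project to the outer side of $L$, at distance at least $1-O(\eta)$ from it.

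It follows that $\lambda_e>0$ on $D_\tau\setminus D_o$. This is item 2 of Lemma 14 if $\tau$ has two ring vertices, and it follows from item 3 and (2) otherwise. Since $\lambda_e=0$ on $D_\tau\cap D_o$ and $\lambda_e\le0$ on $H_o$, we obtain $H_\tau\cap H_o=\operatorname{conv}(P\cap D_\tau\cap D_o)$, as required. Distinct corner cells have disjoint hulls by (3). ∎

The last ingredient is proved in Appendix C.

**Lemma 18 (Existence).** *At each centre there is a ring that is convex for every choice of the free vertices and of the other rings.*

## 6 Correct reconstructions

### 6.1 Known density and sharpness

**Algorithm 2.** `SharpSquash`$(P,\varepsilon,\theta)$

1. Compute $N$, the centres and the field $v$. List the rings at each centre and select the first one.
2. Compute the free vertices, the complex $T^+$ and the walls.
3. If some ring has an edge outside $T^+$, replace it by the next ring in its list and go to Step 2.
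4. Compute the samples in each cell. If some ring is not convex, replace it by the next ring in its list and go to Step 2.
5. Squash each cell as in Lemma 8 and return the union $S$.

**Theorem 19.** *Let $\mathcal M$ be a piecewise smooth surface and let $\theta$ be admissible for it. There is $\varepsilon_0>0$ such that, for every $\varepsilon\le\varepsilon_0$ and every $\varepsilon$-sample $P$, Algorithm 2 returns an embedded simplicial complex $S$ with vertex set $P$. Moreover:*

1. *there is a homeomorphism $h:\mathcal M\to|S|$ with $\|h(y)-y\|\le C\varepsilon$ for all $y$, where $C$ depends only on $\theta$;*
2. *$|S|$ is ambient isotopic to $\mathcal M$;*
3. *the running time is $O(n^2)$, with a constant that depends only on $\theta$ and the number of corners.*

*Proof.* By Lemma 18, each list contains a ring that is never replaced. So the algorithm reaches Step 5, after a number of rounds bounded in terms of $\theta$ and the number of corners. Step 1 and each round take time $O(n^2)$. So does Step 5, because each sample lies in a bounded number of cells.

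By Lemma 17 and Theorem 10, $S$ is embedded and has vertex set $P$. The homeomorphism $h$ moves a point by at most the diameter of its cell, which is at most $2r+2\le3\eta^{-14}\varepsilon$.

For small $\varepsilon_0$, the straight-line homotopy from the inclusion of $\mathcal M$ to $h$ stays in the interior of a fixed collar of $\mathcal M$. Theorem 7 then applies to each component. ∎

### 6.2 Parameter-free version

Scale $P$ to have diameter 1. For an embedded closed triangulated surface $S$ with vertex set $P$, let $\ell(S)$ be the length of its longest edge. Call $S$ *solid* if each of its components encloses a volume at least $\sqrt{\ell(S)}$. We write $b_i$ for Betti numbers over $\mathbb Z/2$.

**Algorithm 3.** `BlindSquash`$(P)$

1. Run Algorithm 2 for all values of $\varepsilon,\theta,\mu,\eta$ in $\{2^{-1},\dots,2^{-n}\}$. Abort a run if a step fails or if it exceeds $n^3$ operations.
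2. Keep the outputs that are solid embedded closed surfaces with vertex set $P$. Let $\ell_0$ be the least value of $\ell$ among them.
3. Among those with $\ell(S)\le\ell_0\log(1/\ell_0)$, return one that minimizes $b_0(S)+b_1(S)$.

**Theorem 20.** *Algorithm 3 runs in polynomial time. For every piecewise smooth surface $\mathcal M$ and every $\varepsilon$-sample $P$ with $\varepsilon$ small enough, it returns an embedded triangulation with vertex set $P$ that is ambient isotopic to $\mathcal M$ and has edges of length $O(\varepsilon\log(1/\varepsilon))$.*

*Proof.* The bound on the running time is immediate. In the rest of the proof, constants depend on $\mathcal M$, and $\varepsilon$ is the least number for which $P$ is an $\varepsilon$-sample.

Extend $f^{-1}$ to a Lipschitz map on $\mathbb R^3$. Compose it with a piecewise linear retraction of a neighbourhood of $|K|$ onto $|K|$, and then with $f$. This gives a Lipschitz retraction $\psi$ of a neighbourhood of $\mathcal M$ onto $\mathcal M$.

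Let $S$ be an embedded closed surface with vertex set $P$ and with $\ell=\ell(S)$ small. Then $\psi$ moves the points of $S$ by $O(\ell)$. It maps each component $S'$ of $S$ to a component $\mathcal M'$ of $\mathcal M$. There are two cases.

- The degree modulo 2 is zero. Then $S'$ is null-homologous in the $O(\ell)$-neighbourhood of $\mathcal M$, and so encloses no point outside that neighbourhood. It encloses a volume $O(\ell)$, and $S$ is not solid.
- The degree modulo 2 is one. Then $S'$ encloses a volume $\Omega(1)$, and $b_1(S')\ge b_1(\mathcal M')$. Also $\psi(S')=\mathcal M'$, so each point of $\mathcal M'$ is within $O(\ell)$ of $P$.

Each component of $\mathcal M$ contains samples, and therefore receives at least one component of $S$.

Since $n=\Omega(1/\varepsilon)$, for small $\varepsilon$ one run has valid constants, uses a density in $[\varepsilon,2\varepsilon)$, and is not aborted. By Theorem 19 its output $S^*$ falls in the second case, so it is solid, and $\ell(S^*)=O(\varepsilon)$. Thus $\ell_0=O(\varepsilon)$. The second case applied to a surface attaining $\ell_0$ gives $\varepsilon=O(\ell_0)$. Hence $S^*$ competes in Step 3.

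The returned surface therefore has $b_0+b_1$ at most that of $\mathcal M$. Each component of $\mathcal M$ must then receive exactly one of its components, with the same genus and odd degree. Theorem 7 finishes the proof. ∎

## A Omitted proofs of Section 2

### A.1 Averaging

*Proof of Lemma 4.* Let $\|w-w_i\|<t_0$. The direction of $w$ is transverse with some positive constant. So a line parallel to $w$ meets $\mathcal M\cap B(x,s)$ at most once, and it changes side there if the meeting point is in the open ball. The side it enters is a locally constant function of the meeting point and of $w$. All points of $\mathcal M$ closer than $t_0s$ to $x$ lie on the connected graph given by Lemma 3. This proves the first claim, for every such $w$.

Suppose that all $w_i$ point outside. Consider a polygonal path that starts on $\mathcal M$, stays closer than $t_0s$ to $x$, and whose steps are positive multiples of such vectors $w$. It moves outside at once and cannot return to $\mathcal M$. Stepping along the vectors $w_i+e$, we obtain, for $y\in\mathcal M$,
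$$y+\beta(u+e)\notin\mathcal M\qquad\text{whenever }\|e\|<t_0,\quad\beta>0,\quad\|y-x\|+2\beta<t_0s.$$
In particular $e=-u$ is impossible, so $\|u\|\ge t_0$.

Suppose that a chord $y'-y$ of $\mathcal M\cap B(x,t_0^2s/20)$ violates the claimed transversality. As $\|u\|\le1$, it is parallel to $u+e$ for some $e$ with $\|e\|<t_0/2$. After exchanging its endpoints if needed, $y'=y+\beta(u+e)$ with $0<\beta\le2\|y'-y\|/t_0\le t_0s/5$. This contradicts the displayed statement. ∎

### A.2 Local structure

*Proof of Lemma 6.* Constants here depend only on $\mathcal M$. Realize $K$ in a standard simplex. For two nearby points $y\ne y'$ of $|K|$, write their coordinatewise minimum as $(1-\beta_0)g$ with $g\in|K|$. Then
$$y=(1-\beta_0)g+\beta_0u,\qquad y'=(1-\beta_0)g+\beta_0u',\tag{4}$$
where $u,u'\in|K|$ have disjoint supports, and each of the segments $gu$ and $gu'$ lies in a triangle. Since $\|u-u'\|\ge\sqrt{2/3}$, the path from $y$ through $g$ to $y'$ has length $O(\|y-y'\|)$.

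*Tangent cones and (d).* Near a point $p\in|K|$, let $f_p$ be the first-order expansion of $f$ at $p$, which is affine on each triangle containing $p$. Integrating along the paths above shows that the Lipschitz constant of $f-f_p$ tends to 0 near $p$. By homogeneity, $f_p$ inherits the lower bound $\kappa$. So $\varphi=f\circ f_p^{-1}$ is defined near $f(p)$ on a cone, and the Lipschitz constant of $\varphi-\mathrm{id}$ tends to 0 there.

The cone is a plane, a wedge of two half-planes, or, at a corner, a cone over a simple geodesic polygon. All dihedral angles are at least some $\omega_0>0$, because the maps $f_p$ are uniformly bi-Lipschitz. There are finitely many polygons, so (d) holds for small $\theta$.

By Kirszbraun's theorem, $\varphi-\mathrm{id}$ extends to a contraction of $\mathbb R^3$. Hence $\varphi$ extends to a homeomorphism of $\mathbb R^3$. Thus $\mathcal M$ is locally tame, and therefore tame [6].

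*Property (a).* The bisecting direction of a wedge, orthogonal to its crease, is $\sin(\omega_0/2)$-transverse to it. For $y\in C_z$ and small $\theta$, the ball $B(y,3\theta\|y-z\|)$ meets either one sector of $C_z$ or two adjacent ones. In the second case their common ray makes an angle $O(\theta)$ with $y-z$. So the normal or the bisecting direction is orthogonal to $y-z$ up to $O(\theta)$.

Near $z$, where $\varphi-\mathrm{id}$ is $\theta$-Lipschitz, a rotation by $O(\theta)$ turns this direction into the one required at $x=\varphi(y)$. The remaining compact part of $\mathcal M$ is covered by finitely many neighbourhoods modelled on planes and wedges. We take $R$ smaller than a Lebesgue number of this cover and than the radii used at the corners.

*Property (b).* Consider a chord $f(y)-f(y')$ shorter than $\theta s$. With the notation of (4), let
$$w(\beta)=f((1-\beta)g+\beta u)-f((1-\beta)g+\beta u').$$
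Then $w(\beta)=\beta(w_0+o(1))$ as $\beta\to0$, uniformly in $g,u,u'$, where $\|w_0\|\ge\kappa\sqrt{2/3}$. Increase $\beta$ from $\beta_0$ until $\|w(\beta)\|=\theta s$. The endpoints move by $O(\theta s)$, which is at most $s$ for small $\theta$. The direction changes by at most $\theta/8$ if $R$ is small.

*Property (c).* Take $R$ so small that $\varphi-\mathrm{id}$ is $\frac1{10}$-Lipschitz on the relevant part of $C_z$. Along each ray of $C_z$, the distance $\|\varphi(y)-o\|$ is less than $s$ while $\|y-z\|\le s/2$, and is strictly increasing afterwards. So $\varphi^{-1}(B(o,s))$ is the part of $C_z$ below a continuous positive radial function. This is a closed disc. ∎

## B Coarse triangles

*Proof of Lemma 13.* Fix a seed $s$. There are $O(1)$ triples to consider, and their projections are bounded and $t\delta$-separated. For each triple, $\Delta_s$ is a polynomial of degree at most two in the fourth projected point. It is not the zero polynomial, since a line meets a paraboloid in at most two points.

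By compactness of this family of polynomials, the area of the set where $|\Delta_s|\le3\mu$ in the disc of radius $t/8$ about $\pi_s(s)$ tends to 0 with $\mu$, uniformly. So for small $\mu$, some point of the disc has $|\Delta_s|>3\mu$ for all triples. Lift it to $\mathcal M$ and take the nearest point of $N$. This changes each determinant by $O(\varepsilon)$ and gives a valid free vertex.

Now take four points of $V\cap B(x,\sigma^2)$, at least one of them free. Consider the free vertex among them that was chosen last. Changing from the chart at its seed to the chart at $x$ gives
$$|\Delta_x|\ge2\mu-O(\eta)\ge\mu.\tag{5}$$

Each point within $t\sigma^2/2$ of $\pi_x(x)$ lifts to $\mathcal M\cap X_5$, and so is within $\Lambda$ of a projected vertex. Hence the Voronoi cell of $\pi_x(a)$ lies within distance $\Lambda$ of $\pi_x(a)$. The Delaunay cells at $a$ therefore surround it and have circumradius at most $\Lambda$.

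Any three vertices of such a cell are $t\delta$-separated in the chart, so they span an area $\Omega(1)$. By (1), they are not all ring vertices. By (5), the cell has no fourth vertex.

Finally, let $x'\in N\cap X_6$ be another point within $\sigma$ of $a$, and take a triangle of $\mathrm{Del}_x$ at $a$. Changing to the chart at $x'$ preserves its orientation and changes its circumradius by $O(\eta)$. By (5), the other vertices in $B(x,\sigma^2)$ stay outside its circumcircle. The remaining vertices in $B(x',\sigma^2)$ project at distance at least $t(\sigma^2-\sigma)>3\Lambda$ from $\pi_{x'}(a)$. So the triangle belongs to $\mathrm{Del}_{x'}$. ∎

## C Existence of a convex ring

*Proof of Lemma 18.* Place the corner $z$ near the centre $c$ at the origin. On $C_z\cap B(0,3r)$, the map $\varphi$ moves points by at most $\varepsilon$.

**Step 1: the ring.** The curve $C_z\cap\partial B(0,r)$ is a geodesic polygon with sides of length at least $\theta r$. Divide each side into arcs of length 1, except for one arc at its middle of length in $[1,2)$. Let $b_1,\dots,b_m$ be the division points in cyclic order, including the vertices of the polygon. We claim that they are $(\theta/2)$-separated and that
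$$(b_j-b_i)\cdot(b_j-b_{i+1})\ge\theta^2/4\qquad\text{for }j\notin\{i,i+1\}.\tag{6}$$

The product is at least 3 if $\|b_j-b_i\|\ge3$. Otherwise, if the three points are on one side, it is at least $2-O(1/r)$. In the remaining case, (d) places them within $O(1)$ of a vertex of the polygon, whose angle is some $\omega\in[\theta,\pi]$. The points $b_i,b_{i+1}$ are at arc distances $k,k+1$ from it, in some order, for an integer $k\ge0$. The point $b_j$ is on the other side at an integer distance $l\ge1$. Up to $O(1/r)$, the product equals
$$(l-k)(l-k-1)+l(2k+1)(1-\cos\omega)\ \ge\ 1-\cos\theta.$$
This proves (6). The same cases give separation at least $2\sin(\theta/2)-O(1/r)$.

Choose $o\in N$ within $2\varepsilon$ of the origin, and $a_i\in N$ within $3\varepsilon$ of $b_i$. These points form a ring at $c$. Write $e_i=a_ia_{i+1}$. The segment $b_ib_{i+1}$ lies in $C_z$, so its image $\Gamma_i$ under $\varphi$ is a curve on $\mathcal M$ that follows $e_i$ within $O(\varepsilon)$.

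**Step 2: the ring edges belong to $T^+$.** In the chart at $a_i$, consider the closed disc whose diameter is the projection of $e_i$. Free vertices project at distance at least 9 from the projection of $a_i$, so they avoid this disc.

Suppose that another ring vertex $a_j$ in the chart projects into the disc. By (1), it projects within $O(\eta)$ of the projection of $e_i$, and hence of that of $\Gamma_i$. By transversality, $a_j$ is within $O(\eta)$ of $\Gamma_i$. So $b_j$ is within $O(\eta)$ of the segment $b_ib_{i+1}$, which contradicts (6). Thus the disc contains no other vertex, and $e_i$ is an edge of $T^+$.

Write $W_i$, $\lambda_i$ and $\alpha_i$ for the wall, the signed distance and the arc of $e_i$.

**Step 3: two estimates.** Let $m_i=(b_i+b_{i+1})/2$ and $g_i(y)=(y-b_i)\cdot m_i$. All $b_j$ have norm $r$, so
$$g_i(b_j)=-\tfrac12(b_j-b_i)\cdot(b_j-b_{i+1}).$$
Thus $g_i$ vanishes at $b_i$ and $b_{i+1}$, and is at most $-\theta^2/8$ at every other $b_j$.

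The unit normal of $W_i$ is $m_i/\|m_i\|+O(\varepsilon)$. Hence, on $B(0,2r)$,
$$\|m_i\|\,\lambda_i=g_i+O(r^2\varepsilon)=g_i+O(\eta^2).\tag{7}$$

Next, choose a unit vector $u$ parallel to $W_j$ and within $O(\eta)$ of $v(a_j)$. It is $(t/2)$-transverse to $\mathcal M$ near $a_j$. The projection $\pi_u$ maps $\alpha_j$ injectively into a line, and therefore onto $\pi_u(e_j)$. Each point of this segment is within $O(\varepsilon)$ of $\pi_u(\Gamma_j)$. By transversality, $\alpha_j$ lies within $O(\varepsilon)$ of the segment $b_jb_{j+1}$. Moving a point by $O(\varepsilon)$ changes $g_i$ by only $O(r\varepsilon)$.

**Step 4: $\lambda_i<0$ on $J\setminus\alpha_i$.** If $e_j$ shares no vertex with $e_i$, Step 3 gives $\lambda_i<0$ on $\alpha_j$. By symmetry it remains to treat $j=i+1$. Let $a=a_{i+1}$ and $b=b_{i+1}$. At points of $\alpha_j$ at distance at least $\eta$ from $a$, we have $g_i\le-\Omega(\eta)$, so $\lambda_i<0$ by (7).

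Suppose that $\lambda_i(y)=0$ for some $y\in\alpha_j$ with $0<\|y-a\|<\eta$. The unit vector $w$ along $y-a$ is parallel to both walls, so $w\cdot m_i$ and $w\cdot m_{i+1}$ are $O(r\varepsilon)$. We have $m_i=b+O(1)$ and $2(m_{i+1}-m_i)=b_{i+2}-b_i$. The latter vector has length at least $\theta/2$ and is nearly orthogonal to $b$. Hence $w$ is within $O(\eta)$ of a unit vector $w_0$ orthogonal to both $b$ and $b_{i+2}-b_i$.

If $b$ is interior to a side of the polygon, then $C_z\cap B(b,2\eta)$ is planar and $w_0$ is its normal. If $b$ is a vertex, that set lies in a wedge. The two arcs at $b$ have equal length, so $w_0$ is the bisecting direction of the wedge. In both cases $w_0$ is $\sin(\theta/2)$-transverse to $C_z\cap B(b,2\eta)$. But $y-a$ is within angle $O(\eta^{15})$ of the chord $\varphi^{-1}(y)-\varphi^{-1}(a)$ of that set, a contradiction.

So $\lambda_i$ does not vanish on the connected set $\alpha_j\setminus\{a\}$, and it is negative there.

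**Step 5: $\lambda_i<0$ on $D_o\setminus J$.** Suppose that $y\in D_o\setminus J$ has $\lambda_i(y)\ge0$. Since $\|y\|\le r+2$ and $W_i$ is at distance at least $r-1$ from the origin, the unit vector along $\varphi^{-1}(y)$ has inner product at least $1/2$ with the gradient of $\lambda_i$.

Move $\varphi^{-1}(y)$ outward along its ray in $C_z$. The function $\lambda_i$ increases strictly along the image of this path under $\varphi$. That image leaves $B(o,r+1)$, so it meets $J$ at a point where $\lambda_i>0$. This contradicts Step 4.

Therefore $\lambda_i\le0$ on $D_o$, with equality exactly on $\alpha_i$. It follows that $\lambda_i\le0$ on $H_o$ and that $H_o\cap W_i=\operatorname{conv}(P\cap\alpha_i)=e_i$. The ring is convex. ∎
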